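# A short proof that strongly large groups are o-minimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eleftheriou proved that a strongly large group definable in a tame expansion of an o-minimal structure $\mathcal M$ is definably isomorphic to a group definable in $\mathcal M$. We give a short proof of this theorem in full generality. From o-minimality it uses only cell decomposition and the basic properties of dimension. It needs no group chunk theorem, no open mapping theorem and no elimination of imaginaries.

## 1. Introduction

Let $\mathcal M$ be an o-minimal structure with universe $M$, and let $\mathcal N$ be an expansion of $\mathcal M$. *Definable* means definable in $\mathcal N$, and *$\mathcal L$-definable* means definable in $\mathcal M$, in both cases with parameters. We assume no saturation, and $\mathcal M$ need not expand a group.

Following [2], a *dimension function compatible with $\mathcal M$* is a map $\dim$ from definable sets to $\mathbb N\cup\{-\infty\}$ with these properties.

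- **(D1)** Points have dimension $0$, $\dim M=1$, and $\dim A=-\infty$ if and only if $A=\emptyset$.
- **(D2)** $\dim(A\cup B)=\max(\dim A,\dim B)$.
- **(D3)** For a disjoint definable family $(A_t)_{t\in I}$, each set $\{t\in I:\dim A_t=d\}$ is definable. If every $A_t$ has dimension $d$, then $\dim\bigcup_t A_t=\dim I+d$.
- **(D4)** Definable bijections preserve dimension.
- **(D5)** On $\mathcal L$-definable sets, $\dim$ is the o-minimal dimension.
- **(D6)** Every definable map $M^d\to M$ agrees with an $\mathcal L$-definable map outside a definable set of dimension $<d$.

(The arXiv version of [2] has the misprint $\dim\{a\}=1$ in (D1). The value $0$ is forced by (D5).)

A definable group $G$ is *strongly large* if $\dim G=\dim\operatorname{cl}(G)$, where $\operatorname{cl}$ denotes topological closure.

**Theorem 1** (Eleftheriou [2, Theorem 1.1]). *Suppose that*

- *(a) every open definable set is $\mathcal L$-definable, and*
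- *(b) $\mathcal N$ admits a dimension function compatible with $\mathcal M$.*

*Then a definable group is definably isomorphic to an $\mathcal L$-definable group if and only if it is definably isomorphic to a strongly large group.*

### Previous work

Theorem 1 answered a question of Eleftheriou, Günaydın and Hieronymi [4, Question 7.11], who had proved a local result. The only earlier proof I know is the original one [2, §§2–5]. It has four stages.

1. The group law is approximated by an $\mathcal L$-definable map, which is shown to be generically continuous, cancellative and associative.
2. A group chunk is obtained as the image of a definable set under this map. To show that the image is $\mathcal L$-definable, one develops a theory of locally $\mathcal L$-definable sets and applies Johns's open mapping theorem [6].
3. A group chunk theorem is proved. It gives a group *interpretable* in $\mathcal M$.
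4. The quotient is removed by the theorem of Eleftheriou, Peterzil and Ramakrishnan [5] that groups interpretable in o-minimal structures are definably isomorphic to definable groups.

Later group chunk theorems appear in [3, 7, 8]. They follow Weil [10] in constructing a group from partially defined translations. A proof of Theorem 1 through them would still have to verify their axioms, deal with the quotient, and identify the resulting group with the given one.

### What is new

We give a direct proof of the following statement, which involves neither hypothesis (a) nor closures.

**Theorem 2.** *Assume (b). Let $G\subseteq M^n$ be a definable group of dimension $k$. Suppose that some $\mathcal L$-definable $W\subseteq M^n$ satisfies $\dim W=k$ and $\dim(G\setminus W)<k$. Then $G$ is definably isomorphic to an $\mathcal L$-definable group.*

Two changes make the proof short.

First, we define the chunk by an $\mathcal L$-formula, so its $\mathcal L$-definability is immediate. Each of its points represents an element of $G$ for an elementary reason: *a map that commutes with right translations is a left translation*. This replaces all the topological arguments in stages 1 and 2.

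Second, we do not construct a group from the chunk. We cover the given group by $k+1$ translates of it and discard repetitions. No quotient appears and no group axiom needs checking, so stages 3 and 4 disappear.

Several ingredients are borrowed. Representing group elements by generic translations goes back to Weil [10]. Selecting the points at which identities hold generically is standard in work on group chunks; see [3, §3], where inverse maps are also used to certify injectivity. The equation defining our map $h$ comes from Step IV of [2]. Covering a group by finitely many translates of a large set is familiar from Pillay [9]. We prove everything we need of these.

We quote only three textbook facts about o-minimal structures [1, Chapter 3, §2 and Chapter 4, §1].

- **(O1)** Every $\mathcal L$-definable set is a finite disjoint union of cells. A cell of dimension $d$ is mapped injectively into $M^d$ by a coordinate projection.
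- **(O2)** For an $\mathcal L$-definable family $(A_u)$ and $d\in\mathbb N$, the set $\{u:\dim A_u<d\}$ is $\mathcal L$-definable.
- **(O3)** An $\mathcal L$-definable set has the same dimension as its closure.

*Proof of Theorem 1 from Theorem 2.* An $\mathcal L$-definable group is strongly large by (O3) and (D5). Conversely, let $G$ be strongly large. The set $W=\operatorname{cl}(G)$ is $\mathcal L$-definable, by (a) applied to its complement. It contains $G$ and has the same dimension, so Theorem 2 applies. ∎

## 2. Almost everywhere

Fix $G$, $W$ and $k$ as in Theorem 2. Juxtaposition always denotes the product in $G$.

By (D3) and (D4), $\dim(A\times B)=\dim A+\dim B$. For a definable set $S\subseteq M^l\times M^m$ with fibres $S_u\subseteq M^m$, applying (D2)–(D4) to the family $\{u\}\times S_u$ gives

$$\dim S=\max_{0\le d\le m}\bigl(d+\dim\{u:\dim S_u=d\}\bigr).\tag{1}$$

Taking $S=\{(f(a),a):a\in A\}$ shows that $\dim f(A)\le\dim A$ for every definable map $f$.

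Call a definable subset of $(M^n)^r$ *null* if its dimension is less than $rk$. A definable condition holds for *almost all* (a.a.) $x\in G^r$ if its set of exceptions in $G^r$ is null. Variables governed by "a.a." always range over $G$ or a power of $G$. By (D3), this quantifier preserves definability in $\mathcal N$. We use three rules freely.

- Finite unions of null sets are null, and $G^r$ is not null. So finitely many conditions that each hold almost everywhere have a common solution.
- Null sets have null preimages under definable injections between subsets of $(M^n)^r$, such as translations of $G$. The same holds for coordinate projections $G^{r+s}\to G^r$.
- *(Fubini.)* A definable condition holds for a.a. $(u,v)\in G^r\times G^s$ if and only if, for a.a. $u$, it holds for a.a. $v$.

The first two rules follow from (D2), (D4) and the product formula. For the third, apply (1) to the set of exceptions: only the term $d=sk$ can reach $(r+s)k$.

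The following lemma is the only place in the proof of Theorem 2 where we use o-minimality, (D5) or (D6).

**Lemma 3.**

- **(A)** *There is an $\mathcal L$-definable $V\subseteq M^n$ such that $V\triangle G$ is null.*
- **(B)** *Every definable map $G^r\to M^m$ agrees almost everywhere with an $\mathcal L$-definable map $(M^n)^r\to M^m$.*
- **(C)** *If $R\subseteq M^l\times(M^n)^r$ is $\mathcal L$-definable, then so is $\{u:(u,x)\in R\text{ for a.a. }x\in G^r\}$.*

*Proof.* Let $A$ be an $\mathcal L$-definable set of dimension $d$, and let $f:A\to M^m$ be definable. We first show that $f$ agrees with an $\mathcal L$-definable map $F$ outside a subset of $A$ of dimension $<d$.

If $d=0$, then $A$ is finite and this is clear. Otherwise partition $A$ into cells. By (O1), identify each cell of dimension $d$ with a subset of $M^d$. Extend $f$ from that subset to $M^d$ by a constant, and apply (D6) to each coordinate. This defines $F$ on the cells of dimension $d$. Let $F$ be constant on the rest of the ambient space.

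(A) Fix $c\ne c'$ in $M$. Apply the above to the function on $W$ that equals $c$ on $W\cap G$ and $c'$ elsewhere. Put $V=\{x\in W:F(x)=c\}$. Since $G\setminus W$ is null, so is $V\triangle G$. It follows that $\dim V^r=rk$ and that $V^r\triangle G^r$ is null for every $r$.

(B) Extend the given map by a constant outside $G^r$, and apply the above with $A=V^r$.

(C) The set in question equals $\{u:\dim(V^r\setminus R_u)<rk\}$. It is $\mathcal L$-definable by (D5) and (O2). ∎

## 3. Proof of Theorem 2

Take $V$ as in (A). By (B), there are $\mathcal L$-definable binary operations $*,p,q$ on $M^n$ and a null set $E\subseteq G^2$ such that every $(x,y)\in G^2\setminus E$ satisfies

$$x,y\in V,\qquad x*y=xy,\qquad p(x,y)=x^{-1}y,\qquad q(x,y)=xy^{-1}.$$

### Step 1. An $\mathcal L$-definable set containing almost all of $G$

Let $X$ be the set of all $a\in M^n$ such that, for a.a. $(x,y)\in G^2$,

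- (i) $a*x\in V$,
- (ii) $p(a,\,a*x)=x$,
- (iii) $q(a*x,\,x)=a$,
- (iv) $a*(x*y)=(a*x)*y$.

By (C), $X$ is $\mathcal L$-definable.

For a.a. $(a,x,y)\in G^3$, none of the pairs

$$(a,x),\quad(x,y),\quad(a,xy),\quad(ax,y),\quad(a,ax),\quad(ax,x)$$

lies in $E$. Indeed, each pair is obtained from $(a,x,y)$ by a definable bijection of $G^3$ followed by a coordinate projection. For such triples, (i) holds and (ii)–(iv) are identities of the group $G$. By Fubini, $G\setminus X$ is null.

### Step 2. Every point of $X$ acts as a left translation

Let
$$\Gamma=\{g\in G: g*y=gy\text{ for a.a. }y\}.$$
By Fubini, $G\setminus\Gamma$ is null. Hence $V\setminus\Gamma$ is null too.

Fix any $a\in X$, not necessarily in $G$. By (i) and (ii), the map $x\mapsto a*x$ sends almost all of $G$ injectively into $V$. Therefore $a*x\in\Gamma$ for a.a. $x$. Using Fubini, choose $x_0\in\Gamma$ such that $a*x_0\in\Gamma$ and (iv) holds at $(x_0,y)$ for a.a. $y$. Then, for a.a. $y$,

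$$a*(x_0y)=a*(x_0*y)=(a*x_0)*y=(a*x_0)\,y.$$

Put $h(a)=(a*x_0)\,x_0^{-1}\in G$. Substituting $x=x_0y$, we obtain

$$a*x=h(a)\,x\quad\text{for a.a. }x.\tag{2}$$

Condition (2) determines $h(a)$ uniquely, so $h:X\to G$ is a definable map.

The map $h$ is injective. If $h(a)=h(b)$, then (2) and (iii) give, for a.a. $x$,

$$a=q(a*x,\,x)=q(b*x,\,x)=b.$$

Moreover, $h$ is the identity on $X\cap\Gamma$. So $S=G\setminus h(X)$ is null.

### Step 3. Some $k+1$ translates of $h(X)$ cover $G$

Suppose that $g_0h(X),\dots,g_kh(X)$ all miss some $x\in G$. Then each $s_i=g_i^{-1}x$ lies in $S$. So $(g_0,\dots,g_k)$ lies in the image of the map

$$G\times S^{k+1}\to G^{k+1},\qquad(x,s_0,\dots,s_k)\mapsto(xs_0^{-1},\dots,xs_k^{-1}).$$

This image has dimension at most

$$k+(k+1)(k-1)=k(k+1)-1<\dim G^{k+1}.$$

Choose $(g_0,\dots,g_k)\in G^{k+1}$ outside it. Then $G=g_0h(X)\cup\dots\cup g_kh(X)$.

### Step 4. The $\mathcal L$-definable copy of $G$

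Identify $0,\dots,k$ with distinct elements of $M$, and let $D=\{0,\dots,k\}\times X$. This set is $\mathcal L$-definable, and

$$\pi:D\to G,\qquad\pi(i,a)=g_ih(a)$$

is a definable surjection.

By (B), choose $\mathcal L$-definable maps $t_0,\dots,t_k:M^n\to M^n$ with $t_i(x)=g_ix$ for a.a. $x$. For $d=(i,a)\in D$, put $\sigma_d(x)=t_i(a*x)$. The map $(d,x)\mapsto\sigma_d(x)$ is $\mathcal L$-definable. Since translations preserve null sets, (2) shows that for *every* $d\in D$,

$$\sigma_d(x)=\pi(d)\,x\quad\text{for a.a. }x.$$

Using translation invariance again, and cancelling $x$, we get for all $d,e,f\in D$:

$$\begin{aligned}\pi(d)=\pi(e)&\iff\sigma_d(x)=\sigma_e(x)\ \text{ for a.a. }x,\\ \pi(d)\pi(e)=\pi(f)&\iff\sigma_d(\sigma_e(x))=\sigma_f(x)\ \text{ for a.a. }x.\end{aligned}$$

By (C), both relations are $\mathcal L$-definable. The first shows that

$$K=\{(i,a)\in D:\ \pi(j,b)\ne\pi(i,a)\text{ for all }j<i\text{ and all }b\in X\}$$

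is $\mathcal L$-definable.

Each $g\in G$ has exactly one preimage $(i,a)$ in $K$. The index $i$ must be the least one with $g\in g_ih(X)$, and then $a$ is unique because $h$ is injective. So $\pi|_K:K\to G$ is a definable bijection.

Pull the group law of $G$ back to $K$. Its graph is the second relation above, restricted to $K^3$, and is therefore $\mathcal L$-definable. Thus $K$ is an $\mathcal L$-definable group, and $\pi|_K$ is a definable isomorphism onto $G$. This proves Theorem 2, and with it Theorem 1. ∎

**Remark.** Section 3 uses only (D1)–(D4) and the conclusions of Lemma 3. It therefore also proves the following. Let $\mathcal M$ be *any* structure, and let $\mathcal N$ be an expansion with a dimension function satisfying (D1)–(D4). Then every definable group satisfying (A), (B) and (C) is definably isomorphic to a group definable in $\mathcal M$.
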